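\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Picard Iteration for Equations Driven by Fractional and Standard
Brownian Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Guerra and
Nualart for stochastic differential equations containing both an It\^{o}
integral and an integral against a fractional Brownian motion with $H>1/2$.
Under their hypotheses, the ordinary Picard iterates converge almost surely in
H\"{o}lder norm on the whole time interval. The tools are Young's inequality,
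Kolmogorov's criterion and the basic properties of the It\^{o} integral.
\end{abstract}

\section{Introduction}

A centered Gaussian process $B^H$ is called a fractional Brownian motion (fBm)
of Hurst parameter $H\in(0,1)$ when
\[
\E[B^H_sB^H_t]=\tfrac12\left(s^{2H}+t^{2H}-|t-s|^{2H}\right),
\]
see \cite{MVN}. Its paths are H\"{o}lder continuous of every order below $H$.
For $H>\frac12$ it is not a semimartingale, but by a theorem of Young
\cite{Young} any path of H\"{o}lder order above $1-H$ has a Riemann--Stieltjes
integral against it. Z\"{a}hle \cite{Zahle} extended this integral by means of
fractional derivatives.

This paper concerns the equation in $\mathbb{R}^d$
\begin{equation}\label{sde}
X_t=X_0+\int_0^tb(s,X_s)\dd s+\int_0^t\sigma_W(s,X_s)\dd W_s
+\int_0^t\sigma_H(s,X_s)\dd B^H_s ,
\end{equation}
in which $H>\frac12$, the integral against the Brownian motion $W$ is It\^{o}'s
and the last integral is Z\"{a}hle's. Guerra and Nualart \cite{GN} showed that
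it has a unique strong solution. Our purpose is to give a simpler proof of
their theorem.

The case $\sigma_W=0$ is solved path by path in \cite{Lyons,NR}, and Kubilius
\cite{Kub} treated scalar autonomous equations with both noises and no drift.
The proof in \cite{GN} passes through fractional calculus, tightness of the
Euler scheme, the Skorokhod representation and the Yamada--Watanabe theorem. Da
Silva, Erraoui and Essaky \cite{SEE} weakened the Lipschitz conditions on $b$
and $\sigma_W$, also by a compactness argument. Mishura and Shevchenko
\cite{MS1,MS2} dropped the independence of the noises. The work closest to ours
is that of Shevchenko \cite{Shev} on delay equations. He stops and mollifies
the H\"{o}lder noise, solves the resulting It\^{o} equations with random
coefficients, shows by fractional calculus that their solutions are Cauchy in
probability, and patches the limits together. In \cite{SEE,MS2,Shev} the
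derivative of $\sigma_H$ is at least locally Lipschitz, whereas in \cite{GN} it
is only H\"{o}lder continuous. For bounded coefficients, Friz, Hocquet and
L\^{e} \cite{FHL} found a fixed point argument, built on stochastic sewing and
norms of conditional moments, which also covers rougher noises.

We apply Picard iteration directly to (\ref{sde}). The obstacle, noted in
\cite{GN}, is that the Picard map is only locally Lipschitz in H\"{o}lder norm:
its Lipschitz constant grows linearly with the norms of its arguments. Two
observations overcome this. First, the $p$th power of the H\"{o}lder norm of a
Young integral is bounded by a plain time integral (Lemma \ref{young}), so that
$n$ iterations gain the usual factor $1/n!$. Second, moment bounds imply that
the $p$th power of the norm of the $n$th iterate is almost surely $O(\sqrt n)$.
The first $n$ Lipschitz constants therefore cost only $C^n\sqrt{n!}$, and the
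iteration converges. No fractional calculus, compactness, auxiliary equation or
patching of solutions is needed.

Several ingredients come from earlier work. Localization by indicators of
running norms, combined with high moments of the It\^{o} integral, is used in
\cite{MS2,Shev}. Lemma \ref{young} replaces the singular kernel estimate of
\cite[Proposition 4.1]{NR}, and is proved by the usual geometric subdivision
towards an endpoint (compare \cite[Lemma 3.4]{LL}). Lemma \ref{comp} is a form
of \cite[Lemma 7.1]{NR}. Local Lipschitz constants are balanced against moment
bounds, for truncated equations, in \cite{FIZ,FKN}. Picard estimates with a
fractional power of $n!$ appear in \cite{WHLY}, for maps whose Lipschitz bounds
are uniform on an invariant set.

Section 2 contains the hypotheses and the theorem, and Section 3 the estimates
for the Picard map. Uniqueness is derived from them in Section 4 and existence
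in Section 5.

\section{Preliminaries}

We work on a complete probability space with a right-continuous filtration
$\{\mathcal G_t,\,t\in[0,T]\}$ containing the null sets. We are given an
$r$-dimensional $\mathcal G_t$-Brownian motion $W$, an adapted $m$-dimensional
fBm $B^H$ with $H>\frac12$, and a $\mathcal G_0$-measurable random vector
$X_0$, which need not be integrable. Let $\mathcal F_t\subset\mathcal G_t$ be
generated by $X_0$, the two noises up to time $t$ and the null sets. We write
$\E^W$ for conditional expectation given $(X_0,B^H)$. In \cite{GN}, $X_0$, $W$
and $B^H$ are independent. That setting is covered by taking
$\mathcal G_t=\mathcal F_{t+}$, or any of the larger filtrations used there.

The hypotheses are those of \cite{GN}. The coefficients $b$, $\sigma_W$ and
$\sigma_H$ are continuous on $[0,T]\times\mathbb{R}^d$, and there are $L>0$ and
$\beta,\delta\in(0,1]$ for which the following hold for all $s,t,x,y$.

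\begin{itemize}
\item[(H$b$)] $|b(t,x)-b(t,y)|\le L|x-y|$ and $|b(t,x)|\le L(1+|x|)$.

\item[(H$\sigma_W$)] $|\sigma_W(t,x)-\sigma_W(t,y)|\le L|x-y|$ and
$|\sigma_W(t,x)|\le L(1+|x|)$.

\item[(H$\sigma_H$)] $\sigma_H$ is of class $C^1$ in $x$ and, for
$1\le i\le d$,
\begin{gather*}
|\partial_{x_i}\sigma_H(t,x)|\le L,\qquad
|\partial_{x_i}\sigma_H(t,x)-\partial_{x_i}\sigma_H(t,y)|\le L|x-y|^\delta,\\
|\sigma_H(t,x)-\sigma_H(s,x)|
+|\partial_{x_i}\sigma_H(t,x)-\partial_{x_i}\sigma_H(s,x)|\le L|t-s|^\beta .
\end{gather*}
\end{itemize}

For a function $f$ on $[0,T]$ and $0<\mu<1$, put
\[
[f]_{\mu,t}=\sup_{0\le u<v\le t}\frac{|f(v)-f(u)|}{(v-u)^\mu},\qquad
\|f\|_{\mu,t}=\sup_{u\le t}|f(u)|+[f]_{\mu,t},
\]
with $[f]_{\mu,0}=0$, and let $C^\mu$ be the Banach space with norm
$\|\cdot\|_{\mu,T}$. For $f\in C^\mu$ both quantities are nondecreasing and
left-continuous in $t$. The space $W_0^{\alpha,\infty}$ consists of the
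measurable $f$ with $\sup_{t\le T}\rho_t(f)<\infty$, where
\[
\rho_t(f)=|f(t)|+\int_0^t\frac{|f(t)-f(u)|}{(t-u)^{1+\alpha}}\dd u .
\]

\begin{definition}
A solution is a $\mathcal G_t$-adapted process $X$ which, almost surely, has
its path in $W_0^{\alpha,\infty}$ and satisfies (\ref{sde}). It is a strong
solution if, in addition, it is $\mathcal F_t$-adapted and
$\int_0^T\E^W[\rho_s(X)^2]\dd s<\infty$ almost surely.
\end{definition}

The following statement contains Theorem 2.2 of \cite{GN}.

\begin{theorem}\label{main}
Suppose that (H$b$), (H$\sigma_W$) and (H$\sigma_H$) hold and that
$1-H<\alpha<\min\{\frac12,\beta,\frac\delta2\}$. Then Equation (\ref{sde}) has
a strong solution $X$, and every solution is indistinguishable from $X$. The
Picard iterates started at $X_0$ converge to $X$ almost surely in $C^\eta$, for
every $\eta<\frac12$.
\end{theorem}

For the proof we fix $\eta$ and $\gamma$, as the condition on $\alpha$ allows,
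with
\begin{equation}\label{exponents}
\alpha\le\alpha/\delta<\eta<\tfrac12<1-\alpha<\gamma<H .
\end{equation}
Note that $\eta$ may be as close to $\frac12$ as we wish. We abbreviate
\[
\|f\|_t:=\|f\|_{\eta,t}.
\]
The letter $p$ stands for any number $p>4$ with $\eta<\frac12-\frac2p$.
Constants $C$ may depend on $T$, the dimensions, the coefficients, the
exponents (including $p$) and the level $N$ introduced in Section 3, but on
nothing else. Since $\alpha<\eta$,
\begin{equation}\label{compare}
\|f\|_{\alpha,t}+\rho_t(f)\le C\|f\|_t .
\end{equation}

\noindent\textbf{Remark} \ The proof uses only that $B^H$ is adapted and has
paths in $C^\gamma$ for some $\gamma>1-\alpha$. It applies to any such process.

\section{Integral estimates}

We quote two classical results. The first is Young's theorem (\cite{Young}, or
\cite[Theorem 6.8]{FV}). If $h\in C^\alpha$, $g\in C^\gamma$ and
$\alpha+\gamma>1$, then the Riemann--Stieltjes integral of $h$ against $g$
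exists, and
\begin{equation}\label{Y}
\Big|\int_u^vh\dd g\Big|\le C\,\|h\|_{\alpha,v}\,[g]_{\gamma,v}\,(v-u)^\gamma ,
\qquad 0\le u<v\le T.
\end{equation}
For such $h$ and $g$ it equals Z\"{a}hle's integral
\cite[Theorem 4.2.1]{Zahle}.

The second is Kolmogorov's criterion (\cite[Theorem I.2.1]{RY} and its proof).
If a continuous process $M$ satisfies
$\E|M_v-M_u|^p\le K|v-u|^{1+\kappa}$ on $[0,T]$ and $\eta<\kappa/p$, then
$\E\big[[M]_{\eta,T}^p\big]\le CK$, with $C$ independent of $M$ and $K$.

Below we use without comment that $\|f\|_t\le(1+T^\eta)[f]_{\eta,t}$ when
$f(0)=0$.

\begin{lemma}\label{young}
For $h\in C^\alpha$, $g\in C^\gamma$ and $t\le T$,
\[
\Big\|\int_0^\cdot h\dd g\Big\|_t^p
\le C\,[g]_{\gamma,t}^p\int_0^t\|h\|_{\alpha,s}^p\dd s .
\]
\end{lemma}

\begin{proof}
Let $I=\int_0^t\|h\|_{\alpha,s}^p\dd s$ and $0\le u<v\le t$. For $k\ge0$ set
$\ell_k=2^{-k}(v-u)$ and $v_k=v-\ell_k$. For $k\ge1$ the intervals
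$[v_{k-1},v_k]$ and $[v_k,v]$ both have length $\ell_k$. Integrating the
nondecreasing function $s\mapsto\|h\|_{\alpha,s}^p$ over the second gives
$\|h\|_{\alpha,v_k}^p\le I/\ell_k$. Applying (\ref{Y}) on the first and summing
over $k$, we get
\[
\Big|\int_u^vh\dd g\Big|
\le C[g]_{\gamma,t}\,I^{1/p}\sum_{k\ge1}\ell_k^{\gamma-1/p}
\le C[g]_{\gamma,t}\,I^{1/p}(v-u)^{\gamma-1/p}.
\]
This proves the lemma, because $\gamma-1/p>\eta$.
\end{proof}

Put $\Lambda_t=|X_0|+[B^H]_{\gamma,t}$. A \emph{cutoff of level $N$} is a
process
\[
\chi_t=\mathbf 1_{\{\Lambda_t+V_t\le N\}},
\]
where $V\ge0$ is adapted, nondecreasing and left-continuous, and $V_T<\infty$
almost surely. A cutoff is adapted and left-continuous, and $\chi_t=1$ implies
$\chi_s=1$ for all $s\le t$. For fixed $V$, the probability that $\chi_T=1$
tends to $1$ as $N\to\infty$.

\begin{proposition}\label{integrals}
Let $\varphi$ and $\psi$ be continuous adapted processes, let $h$ be adapted
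with paths in $C^\alpha$, and let
\[
J_t=\int_0^t\varphi_s\dd s+\int_0^t\psi_s\dd W_s+\int_0^th_s\dd B^H_s .
\]
Then $J\in C^\eta$ almost surely and, for every cutoff $\chi$ of level $N$,
\begin{equation}\label{J}
\E\big[\chi_t\|J\|_t^p\big]\le C\int_0^t
\E\big[\chi_s\big(|\varphi_s|^p+|\psi_s|^p+\|h\|_{\alpha,s}^p\big)\big]\dd s .
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$. On $\{\chi_t=1\}$ we have $[B^H]_{\gamma,t}\le N$ and $\chi=1$ on
$[0,t]$. Hence the bound for the third integral follows from Lemma \ref{young},
and the bound for the first from H\"{o}lder's inequality
\[
\Big|\int_u^v\varphi_s\dd s\Big|^p\le(v-u)^{p-1}\int_0^t|\varphi_s|^p\dd s,
\qquad u<v\le t.
\]
On the same event, by the local property of the It\^{o} integral, the second
integral coincides on $[0,t]$ with $M_v=\int_0^{v\wedge t}\chi_s\psi_s\dd W_s$.
The Burkholder and H\"{o}lder inequalities give
\[
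\E|M_v-M_u|^p\le C|v-u|^{p/2-1}\int_0^t\E\big[\chi_s|\psi_s|^p\big]\dd s .
\]
Kolmogorov's criterion with $\kappa=p/2-2$ completes the proof of (\ref{J}).

For $V_t=\sup_{s\le t}(|\varphi_s|+|\psi_s|)+\|h\|_{\alpha,t}$ the right side
of (\ref{J}) is finite. Letting $N\to\infty$, we find that $\|J\|_T<\infty$
almost surely.
\end{proof}

\begin{lemma}\label{comp}
For $t\le T$ we have
\begin{align}
\|\sigma_H(\cdot,f)\|_{\alpha,t}&\le C(1+\|f\|_{\alpha,t}),\label{c1}\\
\|\sigma_H(\cdot,f)-\sigma_H(\cdot,g)\|_{\alpha,t}
&\le C(1+\|f\|_t+\|g\|_t)\,\|f-g\|_t ,\label{c2}
\end{align}
where $f\in C^\alpha$ in (\ref{c1}) and $f,g\in C^\eta$ in (\ref{c2}).
\end{lemma}

\begin{proof}
The function $\sigma_H$ is Lipschitz in $x$ and $\beta$-H\"{o}lder in time,
with $\beta>\alpha$, and this gives (\ref{c1}). For (\ref{c2}), write
$\sigma_H(s,f(s))-\sigma_H(s,g(s))=\sum_iA_i(s)\,(f^i(s)-g^i(s))$ with
\[
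A_i(s)=\int_0^1\partial_{x_i}\sigma_H\big(s,\theta f(s)+(1-\theta)g(s)\big)
\dd\theta .
\]
Let $R=\|f\|_t+\|g\|_t$. By (H$\sigma_H$), $|A_i|\le L$ and
\[
|A_i(v)-A_i(u)|\le L(v-u)^\beta+LR^\delta(v-u)^{\eta\delta},\qquad u<v\le t.
\]
Both $\beta$ and $\eta\delta$ exceed $\alpha$, so
$\|A_i\|_{\alpha,t}\le C(1+R)$. Since the norm $\|\cdot\|_{\alpha,t}$ is
submultiplicative, (\ref{c2}) follows from (\ref{compare}).
\end{proof}

Let $\mathcal H$ be the space of adapted $\mathbb{R}^d$-valued processes with
paths in $C^\eta$. For an adapted process $Y$ with paths in $C^\alpha$, define
the Picard map by
\[
\Phi(Y)_t=X_0+\int_0^tb(s,Y_s)\dd s+\int_0^t\sigma_W(s,Y_s)\dd W_s
+\int_0^t\sigma_H(s,Y_s)\dd B^H_s .
\]
By (\ref{c1}) and Proposition \ref{integrals}, $\Phi(Y)$ is well defined and
belongs to $\mathcal H$.

\begin{proposition}
For $Y,Z\in\mathcal H$, every cutoff $\chi$ of level $N$ and $t\le T$,
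\begin{equation}\label{growth}
\E\big[\chi_t\|\Phi(Y)\|_t^p\big]
\le C+C\int_0^t\E\big[\chi_s\|Y\|_s^p\big]\dd s
\end{equation}
and
\begin{multline}\label{lip}
\E\big[\chi_t\|\Phi(Y)-\Phi(Z)\|_t^p\big]\\
\le C\int_0^t\E\big[\chi_s(1+\|Y\|_s+\|Z\|_s)^p\,\|Y-Z\|_s^p\big]\dd s .
\end{multline}
\end{proposition}

\begin{proof}
Apply (\ref{J}) to $\Phi(Y)-X_0$ and to $\Phi(Y)-\Phi(Z)$. Bound the integrands
by (H$b$), (H$\sigma_W$), Lemma \ref{comp} and (\ref{compare}), and note that
$\chi_t|X_0|\le N$.
\end{proof}

\section{Pathwise uniqueness}

We first check that no solution is lost by working in $\mathcal H$.

\begin{lemma}\label{class}
The solutions of (\ref{sde}) are exactly the fixed points of $\Phi$ in
$\mathcal H$.
\end{lemma}

\begin{proof}
A fixed point is a solution, by (\ref{compare}). For the converse, let
$K=\sup_t\rho_t(f)<\infty$ and $0<s<t\le T$. If $\ell=t-s\le s$, then
\[
|f(t)-f(s)|\le\frac1\ell\int_{s-\ell}^s
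\big(|f(t)-f(u)|+|f(s)-f(u)|\big)\dd u
\le\frac{2K(2\ell)^{1+\alpha}}{\ell}\le6K\ell^\alpha .
\]
If $\ell>s$, then $t<2\ell$, and summing this bound along the points
$\max(2^{-k}t,s)$, $k\ge0$, gives
$|f(t)-f(s)|\le CKt^\alpha\le CK\ell^\alpha$. So $f$ is $\alpha$-H\"{o}lder on
$(0,T]$.

A solution $Y$ therefore agrees on $(0,T]$ with an adapted process
$\widetilde Y$ having paths in $C^\alpha$. None of the integrals in (\ref{sde})
depends on the value of its integrand at time $0$, so
$\widetilde Y=\Phi(\widetilde Y)$ on $(0,T]$. By continuity
$\widetilde Y_0=X_0=Y_0$. Thus $Y=\widetilde Y=\Phi(Y)\in\mathcal H$.
\end{proof}

\begin{theorem}\label{unique}
Under the hypotheses of Theorem \ref{main}, any two solutions $Y$ and $Z$ of
(\ref{sde}) are indistinguishable.
\end{theorem}

\begin{proof}
By Lemma \ref{class}, $Y$ and $Z$ are fixed points of $\Phi$ in $\mathcal H$.
Take the cutoff with $V_t=\|Y\|_t+\|Z\|_t$. The function
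$e(t)=\E[\chi_t\|Y-Z\|_t^p]$ is bounded by $N^p$, and (\ref{lip}) gives
$e(t)\le C\int_0^te(s)\dd s$. By Gronwall's lemma $e(T)=0$. Now let
$N\to\infty$.
\end{proof}

\section{Existence of solutions}

The Picard iterates are the processes in $\mathcal H$ defined by
\[
X^0_t=X_0,\qquad X^{n+1}=\Phi(X^n).
\]

\begin{proposition}\label{converge}
Almost surely, $\sum_{n\ge0}\|X^{n+1}-X^n\|_T<\infty$.
\end{proposition}

\begin{proof}
\textit{Step 1.} We bound the moments of the iterates. Let
$a_n(t)=\E[\mathbf 1_{\{\Lambda_t\le N\}}\|X^n\|_t^p]$. Then $a_0\le N^p$, and
(\ref{growth}) with $V=0$ gives $a_{n+1}(t)\le C+C\int_0^ta_n(s)\dd s$. Taking
$C\ge N^p$, we get $a_n(t)\le Ce^{Ct}$ by induction. Hence, for every $N$,
\begin{equation}\label{moments}
\sup_n\E\big[\mathbf 1_{\{\Lambda_T\le N\}}\|X^n\|_T^p\big]<\infty .
\end{equation}

\textit{Step 2.} We choose one cutoff for the whole sequence. Fix $p$ and set
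\[
V_t=\sum_{n\ge0}\frac{\|X^n\|_t^{4p}}{(n+1)^2}.
\]
This process is adapted and nondecreasing, and it is left-continuous by
monotone convergence. By (\ref{moments}) with $4p$ in place of $p$, the
variable $V_T$ is integrable on each event $\{\Lambda_T\le N\}$, so it is
finite almost surely. Let $\chi$ be the corresponding cutoff of level $N$. On
$\{\chi_s=1\}$ every term of $V_s$ is at most $N$, that is,
\begin{equation}\label{slow}
\|X^n\|_s^p\le N^{1/4}\sqrt{n+1}\qquad\text{for all }n\ge0 .
\end{equation}

\textit{Step 3.} Let $e_n(t)=\E[\chi_t\|X^{n+1}-X^n\|_t^p]$. By (\ref{slow})
and (\ref{lip}), there is a constant $C$, independent of $n$, such that
\[
e_0(t)\le C,\qquad
e_n(t)\le C\sqrt n\int_0^te_{n-1}(s)\dd s\quad(n\ge1).
\]
By induction $e_n(t)\le C^{n+1}t^n/\sqrt{n!}$, and therefore
\[
\E\Big[\chi_T\sum_{n\ge0}\|X^{n+1}-X^n\|_T\Big]
\le\sum_{n\ge0}e_n(T)^{1/p}<\infty .
\]
The series thus converges almost surely on $\{\chi_T=1\}$. It remains to let
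$N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{converge}, $X^n$ converges almost surely in $C^\eta$ to a
process $X$. The integrals defining $\Phi$ are limits in probability of
left-point Riemann sums. By induction each $X^n$ is therefore
$\mathcal F_t$-adapted, and so is $X$.

Almost surely, $b(\cdot,X^n)\to b(\cdot,X)$ and
$\sigma_W(\cdot,X^n)\to\sigma_W(\cdot,X)$ uniformly on $[0,T]$, and
$\sigma_H(\cdot,X^n)\to\sigma_H(\cdot,X)$ in $C^\alpha$ by (\ref{c2}). The
Lebesgue integrals and, by (\ref{Y}), the Young integrals then converge almost
surely, while the It\^{o} integrals converge in probability. Passing to the
limit in $X^{n+1}_t=\Phi(X^n)_t$ and using the continuity of paths, we obtain
$X=\Phi(X)$. By Lemma \ref{class}, $X$ is a solution.

By (\ref{moments}) and Fatou's lemma, $\|X\|_T^p$ is integrable on each event
$\{\Lambda_T\le N\}$. These events are determined by $(X_0,B^H)$ and their
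union has probability one, so $\E^W[\|X\|_T^p]<\infty$ almost surely. With
(\ref{compare}) this gives
\[
\int_0^T\E^W\big[\rho_s(X)^2\big]\dd s\le C\,\E^W\big[\|X\|_T^2\big]<\infty
\qquad\text{almost surely.}
\]
Hence $X$ is a strong solution. By Theorem \ref{unique}, every solution is
indistinguishable from it.
\end{proof}

\end{document}
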